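\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\dm}{\,\mathrm d\mu}
\newcommand{\dhh}{\,\mathrm dh}
\newcommand{\Pb}{\mathcal P_b(X)}
\newcommand{\Pl}{\mathcal P_b^{\log}(X)}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Compact embeddings of group invariant Sobolev spaces]{A characterization of compact embeddings of group invariant variable exponent Sobolev spaces on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a set of measure-preserving isometries of an arbitrary metric measure space. We characterize the compactness of the embedding of the invariant Haj{\l}asz-Sobolev space $M_H^{s(\cdot),p(\cdot)}$ into $L^{q(\cdot)}$ through the measure of neighbourhoods of orbits. Here $s\le1$ and $p$ are log-H\"older continuous, $p$ is invariant, and $q$ is any bounded measurable exponent with $\inf(q-p)>0$, critical and supercritical values included. No doubling or Ahlfors regularity is assumed. Under two additional hypotheses we treat all $q\ge p$. These results sharpen the Berestycki-Lions type theorem of Dymek.
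\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The embedding $W^{1,p}(\mathbb R^n)\hookrightarrow L^q(\mathbb R^n)$ can lose compactness in two ways. A bounded sequence may escape to infinity, and for $q=p^*=np/(n-p)$ it may concentrate at a point. Symmetry can prevent both. By the work of Strauss, Berestycki and Lions \cite{Str,BL,Lions}, radial functions embed compactly when $n\ge2$ and $p<q<p^*$. Hebey and Vaugon \cite{HV} showed that on a compact manifold orbits of positive dimension raise the critical exponent.

On noncompact manifolds, compactness was related to the growth of orbits in \cite{ST,FKM}. Fractional spaces on closed manifolds are treated in \cite{TY}, and variable exponents in \cite{FZZ,GGP1}. Euclidean embeddings in which $q(\cdot)$ touches an endpoint of the admissible range were studied in \cite{MOSS,HS,EGN}. On metric measure spaces, G\'orka \cite{Gor} proved a Berestycki-Lions theorem, and Gaczkowski, G\'orka and Pons \cite{GGP2} reached the critical exponent for compact spaces with uncountable orbits. For compactness without symmetry see \cite{AGS,BK}. In particular, Bj\"orn and Ka{\l}amajska \cite{BK} characterized it for Newtonian spaces by a condition on balls, assuming doubling and a Poincar\'e inequality.

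The closest result is due to Dymek \cite[Theorem 3.9]{Dym}; the notation is explained in Section 2. Let $(X,d,\mu)$ be geometrically doubling and lower Ahlfors $Q(\cdot)$-regular, with $\sup_x\mu(B(x,1))<\infty$. Let $H$ be a set of measure-preserving isometries such that, for some $r>0$, the number $M_H(x,r)$ of disjoint balls of radius $r$ centred on the orbit of $x$ satisfies
\begin{equation}\label{orbit}
\lim_{x\to\infty}M_H(x,r)=\infty .
\end{equation}
Let $s,p,Q$ be log-H\"older continuous, with $p$ invariant, $s^+\le1$ and $sp\ll Q$. Then
\begin{equation}\label{emb}
M^{s(\cdot),p(\cdot)}_H(X,d,\mu)\hookrightarrow L^{q(\cdot)}(X,\mu)
\end{equation}
is a compact embedding whenever $p\ll q\ll\gamma:=Qp/(Q-sp)$. Dymek also proved that \eqref{orbit} is necessary in this setting if $H$ is a compact group.

Our aim is to decide exactly when \eqref{emb} is compact. Theorem \ref{main} does so for every metric measure space, every $H$ and every bounded measurable $q\gg p$. In the simplest case, when all three exponents are invariant and log-H\"older continuous, it reads as follows. If $V(x,r)$ is the measure of the $r$-neighbourhood of the orbit of $x$, then \eqref{emb} is compact if and only if
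\[
\lim_{x\to\infty}V(x,r)=\infty\ \text{ for all }r>0
\qquad\text{and}\qquad
\lim_{r\to0}\,\sup_{x\in X}\,r^{s(x)}V(x,r)^{\frac1{q(x)}-\frac1{p(x)}}=0 .
\]
For measurable $q$ the corresponding one-scale test is not sufficient (Example \ref{block}), and the second condition is replaced by one that sums over scales. It follows that Dymek's theorem holds without geometric doubling, without the upper bound on the measure, and without the invariance of $p$ (Theorem \ref{bl}). Theorem \ref{end} extends the characterization to all $q\ge p$, given a polynomial lower bound for $V$ and Nekvinda's condition on $p$. We do not treat the case where $q<p$ on a set of positive measure. Non-invariant $p$ and Besov spaces are covered only for $p\ll q\ll\gamma$.

We use the chaining argument of Haj{\l}asz \cite{Haj} and the shrinking radii of Alvarado, G\'orka and Haj{\l}asz \cite{AGH}. Testing an embedding on sets and summing over level sets goes back to Maz'ya \cite{Maz}. Without doubling, covers by balls need not have bounded overlap. We replace them by partitions adapted to the gradient, built with random radii in the spirit of \cite{CKR}.

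Section 2 fixes the notation and reduces the problem to compact groups. Section 3 contains the characterization, the Berestycki-Lions type theorem, the endpoint $q=p$, and the versions for Triebel-Lizorkin and Besov spaces.

\section{Preliminaries}

\subsection{Metric measure spaces and variable exponents}
A metric measure space $(X,d,\mu)$ is a metric space with a Borel measure that is positive and finite on all open balls. Such a space is separable. We fix $x_0\in X$, put $B_R=B(x_0,R)$, and write $x\to\infty$ for $d(x,x_0)\to\infty$. Conditions at infinity are void if $X$ is bounded. The space is \emph{geometrically doubling} if each ball is covered by a bounded number of balls of half the radius. The measure is \emph{lower Ahlfors $Q(\cdot)$-regular} if $\mu(B(x,r))\ge br^{Q(x)}$ for some $b>0$, all $x$ and all $r\le1$.

Let $\Pb$ be the class of Borel functions $p$ with $0<p^-:=\inf p\le p^+:=\sup p<\infty$, and write $p\ll q$ if $\inf(q-p)>0$. Essential bounds give the same theory after a change on a null set. The space $L^{p(\cdot)}$ carries the quasi-norm $\inf\{\lambda>0:\int|u/\lambda|^p\dm\le1\}$. An exponent written without an argument inside an integral is evaluated at the variable of integration.

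We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the space, on $H$ and on the exponents, and $a\approx b$ if $a\lesssim b\lesssim a$. The class $\Pl$ consists of those $p\in\Pb$ with $|p(x)-p(y)|\lesssim1/\log(e+1/d(x,y))$. For such $p$,
\begin{equation}\label{log}
t^{p(x)}\approx t^{p(y)}\qquad\text{if } r\le1,\quad d(x,y)\le4r,\quad |\log t|\lesssim\log(2/r).
\end{equation}

\subsection{Sobolev, Triebel-Lizorkin and Besov spaces}
Throughout the paper $s,p\in\Pl$ and $s^+\le1$. A Borel function $g\ge0$ is a \emph{gradient} of $u$ if
\begin{equation}\label{grad}
|u(x)-u(y)|\le d(x,y)^{s(x)}g(x)+d(x,y)^{s(y)}g(y)
\end{equation}
for all $x,y$ outside a null set. The space $M^{s(\cdot),p(\cdot)}$ is defined by the quasi-norm $\|u\|_{L^{p(\cdot)}}+\inf_g\|g\|_{L^{p(\cdot)}}$.

A \emph{vector gradient} is a sequence $(g_k)_{k\in\mathbb Z}$ such that $g_k$ satisfies \eqref{grad} when $2^{-k-1}\le d(x,y)<2^{-k}$. Let $\nu:X\to(0,\infty]$ be Borel with $\nu^->0$. Measuring vector gradients in $L^{p(\cdot)}(\ell^{\nu(\cdot)})$ and in $\ell^{\nu(\cdot)}(L^{p(\cdot)})$ gives the Triebel-Lizorkin space $M^{s(\cdot)}_{p(\cdot),\nu(\cdot)}$ and the Besov space $N^{s(\cdot)}_{p(\cdot),\nu(\cdot)}$. We need two facts from \cite{ADGK}, see also \cite[Section 2]{Dym}. First,
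\begin{equation}\label{between}
M^{s(\cdot)}_{p(\cdot),\nu(\cdot)}\hookrightarrow M^{s(\cdot),p(\cdot)},\qquad
N^{s(\cdot)}_{p(\cdot),\nu(\cdot)}\hookrightarrow M^{t(\cdot),p(\cdot)}\quad\text{for }t\in\Pb,\ t\ll s .
\end{equation}
Second, if $s^+<1$, an $L$-Lipschitz function $X\to[0,1]$ that vanishes outside a bounded set $S$ has quasi-norm at most $C(L)\|\chi_S\|_{L^{p(\cdot)}}$ in both spaces.

\subsection{Measure-preserving isometries}
Let $H$ be a set of surjective measure-preserving isometries of $X$, and let $G$ be the group it generates. A function is \emph{invariant} if $u\circ h=u$ a.e. for each $h\in H$. An index $H$ denotes the subspace of invariant functions. For a point or a nonempty set $E$ put
\[
\varrho(x,y)=\inf_{h\in G}d(hx,y),\qquad T(E,r)=\{y:\varrho(y,E)<r\},\qquad V(E,r)=\mu(T(E,r)).
\]
Then $\varrho$ is a pseudometric. The sets $T(x,r)$ with $x\in X$ and $r\le1$ are called \emph{tubes}. Let $M_H(x,r)$ be the supremum of the number of disjoint balls of radius $r$ centred in $\{hx:h\in H\}$. Taking a maximal family of such balls for $G$, we get for $r<1/2$
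\begin{equation}\label{count}
M_G(x,r)\inf_y\mu(B(y,r))\le V(x,r),\qquad V(x,1-2r)\le M_G(x,r)\sup_y\mu(B(y,1)).
\end{equation}
Since $\min\{1,t\}\le t^{s(y)}$, the invariant function
\[
\phi_{E,r}=\max\{0,1-\varrho(\cdot,E)/r\}
\]
has the gradient $r^{-s}\chi_{T(E,r)}$.

\begin{lem}\label{group}
\textup{(i)} If the orbits of $G$ are unbounded, then $V\equiv\infty$ and every invariant $u\in L^{p(\cdot)}$ vanishes a.e.

\textup{(ii)} If they are bounded and $X$ is complete, then the closure $K$ of $G$ under pointwise convergence is a compact group of measure-preserving isometries. Every invariant real function agrees a.e. with one that is $K$-invariant at every point.
\end{lem}

\begin{proof}
(i) Every ball has infinitely many disjoint images under $G$. They have the same measure, and the integrable function $\min\{|u|,1\}^{p^+}$ has the same integral over each of them.

(ii) Balls of a given radius centred on one orbit have equal positive measure and lie in a bounded set. Hence orbits are totally bounded. By separability and the Arzel\`a-Ascoli theorem, $K$ is a compact metrizable group of isometries acting continuously. If $f$ is bounded and continuous with bounded support, then $h\mapsto f\circ h$ is continuous from $K$ to $L^1$ by dominated convergence. Thus $K$ preserves $\mu$, and by density this continuity holds for all $f\in L^1$. Taking $f=\chi_{T(x_0,R)}\arctan u$ shows that $u\circ h=u$ a.e. for each $h\in K$. By Fubini's theorem, $\tan\int_K\arctan u(hx)\dhh$ is the required function, where $\mathrm dh$ is the Haar probability measure.
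\end{proof}

Completeness is no restriction. Give the completion $\overline X$ the measure $A\mapsto\mu(A\cap X)$. Isometries and log-H\"older exponents extend by continuity, and Borel functions have a.e. unique Borel extensions. Let $Z\subseteq\overline X\times\mathbb R^2$ be the closure of the set of triples $(x,u(x),g(x))$ with $x\in X$ outside the exceptional set. Inequality \eqref{grad} passes to $Z$, and the set of $x\in\overline X$ whose triple lies in $Z$ is Borel and has full measure. So the Sobolev space is unchanged. The conditions of Section 3 are unchanged too, because $E$ and $E\cap X$ have equal measure, and a ball or tube in $\overline X$ is an increasing union of ones centred in $X$. Finally, closing $G$ does not affect $\varrho$. \emph{In the proofs we therefore assume, when orbits are bounded, that $X$ is complete and $G$ is compact.} All lemmas and propositions below concern this case.

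Let $\cB$ be the set of invariant $u$ that have a gradient $g\ge|u|$ with $\int g^p\dm\le1$. It is a bounded neighbourhood of zero in $M_H^{s(\cdot),p(\cdot)}$. For $u\in\cB$ we take an everywhere invariant representative and set $g=\infty$ on a null set, so that \eqref{grad} holds everywhere. We associate with $u$ the invariant function
\[
F(x)=\int_Gg(hx)^{p(hx)}\dhh .
\]
Then $\int F\dm\le1$ and $F\ge\min\{|u|,1\}^{p^+}$. If $p$ is invariant, then $F\ge|u|^p$.

For any $x,y$, Chebyshev's inequality gives $h\in G$ with $g(hx)^{p(hx)}\le3F(x)$ and $g(hy)^{p(hy)}\le3F(y)$. Hence, if $\varrho(x,y)<r\le1$,
\begin{align}
|u(x)-u(y)|&\lesssim r^{s^-}\bigl(1+F(x)+F(y)\bigr)^{1/p^-},\label{crude}\\
|u(x)-u(y)|&\lesssim r^{s^-}\bigl(F(x)^{1/p(x)}+F(y)^{1/p(y)}\bigr)\qquad\text{if $p$ is invariant.}\label{crude2}
\end{align}

\subsection{A compactness criterion}

\begin{lem}\label{vitali}
Let $q\in\Pb$. The embedding \eqref{emb} holds and is compact if and only if
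\begin{gather}
\lim_{L\to\infty}\,\sup_{u\in\cB}\int_{\{|u|>L\}}|u|^q\dm=0,\tag{L}\\
\lim_{R\to\infty}\,\sup_{u\in\cB}\int_{X\setminus B_R}\min\{|u|,1\}^q\dm=0.\tag{T}
\end{gather}
\end{lem}

\begin{proof}
If the embedding is compact, then $\{|u|^q:u\in\cB\}$ is relatively compact in $L^1$, which gives (L) and (T). Conversely, (L) and (T) make this family bounded, equi-integrable and tight in $L^1$. On a space of finite measure, bounded subsets of $M^{s(\cdot),p(\cdot)}$ are relatively compact in measure \cite[Theorem 3.1]{Dym}. Applied to the balls $B_R$, this gives an a.e. convergent subsequence of any sequence in $\cB$. By Vitali's theorem the subsequence converges in $L^{q(\cdot)}$.
\end{proof}

\section{Main Results}

\subsection{Characterization of compact embeddings of group invariant spaces}
For a nonempty Borel set $E$ and $m\in\mathbb N$ define
\[
W_m(E)=\sup\Bigl\{\sum_{j\ge m}c_j:\ c_j\ge0,\ \sum_{j\ge m}\int_{T(E,2^{-j})}\bigl(2^{js}c_j\bigr)^{p}\dm\le1\Bigr\}.
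\]
We call such sequences $(c_j)$ \emph{admissible}. For constant $s$ and $p$, with $p'=p/(p-1)$ if $p>1$ and $p'=\infty$ otherwise,
\begin{equation}\label{Wconst}
W_m(E)=\Bigl\|\bigl(2^{-js}V(E,2^{-j})^{-1/p}\bigr)_{j\ge m}\Bigr\|_{\ell^{p'}}.
\end{equation}
The one-scale counterpart of $W_m$ is
\[
\Lambda(x,r)=\Bigl(\int_{T(x,r)}r^{-sp}\dm\Bigr)^{-1/p(x)}.
\]

\begin{tw}\label{main}
Let $(X,d,\mu)$ be a metric measure space and let $H$ be any set of measure-preserving isometries. Let $s,p\in\Pl$, with $s^+\le1$ and $p$ invariant, and let $q\in\Pb$ satisfy $p\ll q$. Then $M_H^{s(\cdot),p(\cdot)}(X,d,\mu)$ embeds compactly into $L^{q(\cdot)}(X,\mu)$ if and only if
\begin{gather}
\lim_{x\to\infty}V(x,r)=\infty\quad\text{for every }r>0,\tag{A}\\
\lim_{m\to\infty}\,\sup_E\int_EW_m(E)^{q(y)}\dm(y)=0,\tag{B}
\end{gather}
where $E$ ranges over nonempty Borel sets. Moreover:
\begin{enumerate}
\item[(i)] If $X$ is geometrically doubling, it suffices to take tubes $E$ in \textup{(B)}.
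\item[(ii)] If $q\in\Pl$, then \textup{(B)} is equivalent to
\begin{equation}
\lim_{r\to0}\,\sup_{x\in X}\int_{T(x,r)}\Lambda(x,r)^{q(y)}\dm(y)=0.\tag{B$'$}
\end{equation}
If in addition $s$ and $q$ are invariant, it is equivalent to
\begin{equation}
\lim_{r\to0}\,\sup_{x\in X}\,r^{s(x)}V(x,r)^{\frac1{q(x)}-\frac1{p(x)}}=0.\tag{B$''$}
\end{equation}
\end{enumerate}
\end{tw}

\begin{remark}
For constant exponents define $D$ by $1/p-1/q=s/D$. Then (B) says that $\inf_xV(x,r)/r^D\to\infty$ as $r\to0$. If a compact group acts on a closed $n$-manifold and the least dimension of an orbit is $k$, then $\inf_xV(x,r)\approx r^{n-k}$. This gives the range $D>n-k$ of \cite{HV}.
\end{remark}

If orbits are unbounded, all statements of the theorem hold trivially by Lemma \ref{group}. So let $G$ be compact. Unless stated otherwise, $p$ is invariant and $p\ll q$. Let $\theta_m$ be the supremum in (B), and let $\vartheta_m\le\theta_m$ be the supremum over tubes. Put $\delta=\frac13\inf(q-p)$ and choose $r_0\le1$ so that
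\[
p\le p(x)+\delta\quad\text{and}\quad q\ge p(x)+2\delta\qquad\text{on }T(x,r_0),\text{ for all }x.
\]
We shall see that compactness forces the following lower bound: for some $b,N>0$,
\begin{equation}
V(x,r)\ge br^N\qquad\text{for all }x\in X,\ r\le1.\tag{R}
\end{equation}

\subsubsection{Behaviour at infinity and necessary conditions}

\begin{lem}\label{infty}
Condition \textup{(A)} implies \textup{(T)}. If \textup{(R)} holds, then \textup{(T)} implies \textup{(A)}. Neither statement requires $p$ to be invariant.
\end{lem}

\begin{proof}
Let $0<\eps<1\le K$. By \eqref{crude} there is $r$ such that $|u(x)-u(y)|\le\eps/2$ whenever $u\in\cB$, $\varrho(x,y)<r$ and $F(x),F(y)\le K$. If $|u(x)|>\eps$ and $F(x)\le K$, it follows that $F\ge(\eps/2)^{p^+}$ on $T(x,r)$, so $V(x,r)\le(2/\eps)^{p^+}$. By (A), $x\in B_R$ for some $R$ independent of $u$. The integral in (T) is then at most $\eps^\delta\int|u|^p\dm+\mu(\{F>K\})\le\eps^\delta+1/K$.

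If (A) fails, there are $r\le1$ and $x_n\to\infty$ with $V(x_n,r)$ bounded. Then $c\phi_{x_n,r}\in\cB$ for a fixed $c>0$. This function is at least $c/2$ on $T(x_n,r/2)$. These tubes leave every ball, and by (R) their measures are bounded below. So (T) fails.
\end{proof}

\begin{lem}\label{nec}
If $p\le q$, then \textup{(L)} implies \textup{(B)}.
\end{lem}

\begin{proof}
Let $(c_j)$ be admissible for $W_m(E)$, nonzero and finitely supported. Put $\sigma=s^-/2$. Let $J$ be the set of $j\ge m$ such that $2^{j\sigma}c_j\ge2^{i\sigma}c_i$ for all $m\le i\le j$. If $i$ is the largest element of $J$ not exceeding $j$, then $c_j\le2^{-(j-i)\sigma}c_i$. Thus $\sum_jc_j\lesssim\sum_{j\in J}c_j$. The function
\begin{equation}\label{test}
u=\sum_{j\in J}c_j\phi_{E,2^{-j}}\qquad\text{has the gradient}\qquad g=\sum_{j\in J}2^{js}c_j\chi_{T(E,2^{-j})}.
\end{equation}
For $i<j$ in $J$ we have $2^{is}c_i\le2^{-(j-i)\sigma}2^{js}c_j$. So at each point $g$ is comparable to its largest term, and $\int g^p\dm\lesssim1$. Also $u\le2^{-ms^-}g$. Hence a fixed multiple of $u$ lies in $\cB$, and for $L\ge1$
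\[
\int_E\Bigl(\sum_jc_j\Bigr)^q\dm\lesssim\int u^q\dm\lesssim\sup_{v\in\cB}\int_{\{|v|>L\}}|v|^q\dm+L^{q^+}2^{-ms^-p^-}.
\]
Take the supremum over $(c_j)$ and $E$, then let $m\to\infty$ and $L\to\infty$.
\end{proof}

\begin{lem}\label{reg}
If $\vartheta_m<\infty$ for some $m$, then \textup{(R)} holds.
\end{lem}

\begin{proof}
Fix $x$ and $r\le\min\{r_0,2^{-m}\}$. Put $\rho_i=(1+2^{-i})r/2$, $V_i=V(x,\rho_i)$ and $\kappa=2^{-(q^+)^2/\delta}$. Since $V_i\ge V(x,r/2)>0$, there is a first $i\ge0$ with $V_{i+1}\ge\kappa V_i$. For this $i$ we have $V_i\le\kappa^iV_0$, that is,
\begin{equation}\label{stop}
V_{i+1}\ge\kappa V_i,\qquad (V_0/V_i)^{\delta/q^+}\ge2^{iq^+}.
\end{equation}
Choose $j$ with $2^{-i-3}r<2^{-j}\le2^{-i-2}r=\rho_i-\rho_{i+1}$. Testing $W_m(T(x,\rho_{i+1}))$ with the single term $c_j=2^{-i-3}\lambda$ shows that
\begin{equation}\label{one}
\int_{T(x,\rho_i)}(\lambda r^{-s})^p\dm\le1\quad\Longrightarrow\quad\int_{T(x,\rho_{i+1})}\lambda^q\dm\le2^{(i+3)q^+}\vartheta_m .
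\end{equation}
Let $a=p(x)+\delta$. Either $V_0\ge r^a$, or $\lambda=rV_i^{-1/a}$ exceeds $1$ and satisfies the hypothesis of \eqref{one}. In the second case
\[
2^{(i+3)q^+}\vartheta_m\ge\kappa V_i\lambda^{a+\delta}\ge\kappa r^{q^+}V_i^{-\delta/q^+}\ge\kappa2^{iq^+}r^{q^+}V_0^{-\delta/q^+}.
\]
This proves (R) for small $r$, and hence for all $r\le1$.
\end{proof}

\subsubsection{A pointwise estimate}
As $s$ need not be invariant, we replace $r^{s(x)}$ by the invariant function
\[
\omega(x,r)=\Bigl(\int_Gr^{-s(hx)p(x)}\dhh\Bigr)^{-1/p(x)},\qquad r\le1,
\]
and write $\omega_j(x)=\omega(x,2^{-j})$. We have $\omega(x,1)=1$ and
\[
r/t\le\omega(x,r)/\omega(x,t)\le(r/t)^{s^-}\qquad\text{for }r\le t\le1.
\]
By \eqref{log}, $\omega(x,r)\approx\omega(y,r)$ if $\varrho(x,y)\le2r$. For an invariant Borel set $U$, averaging over $G$ gives
\begin{equation}\label{avg}
\int_U(\lambda r^{-s})^p\dm=\int_U\bigl(\lambda/\omega(\cdot,r)\bigr)^p\dm .
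\end{equation}
In particular $\Lambda(x,r)\approx\omega(x,r)V(x,r)^{-1/p(x)}$.

\begin{lem}\label{point}
Assume \textup{(R)}. Let $u\in\cB$ and $F_j(x)=\inf_{T(x,2^{-j})}F$. If $F(x)<\infty$, then
\[
|u(x)|\lesssim1+\sum_{j\ge1}\omega_j(x)F_j(x)^{1/p(x)} .
\]
\end{lem}

\begin{proof}
The numbers $F_j=F_j(x)$ are nondecreasing, and $F_j\le1/V(x,2^{-j})\lesssim2^{jN}$. Since $F$ is invariant, there are $y_j\in B(x,2^{-j})$ with $F(y_j)\le F_j+1$. Then $|u(y_1)|\lesssim1$. As $F_j\le F(x)$, \eqref{crude} shows that $u(y_j)\to u(x)$. It also shows that $\lambda_j:=|u(y_j)-u(y_{j+1})|\lesssim2^{jN/p^-}$.

Suppose that $\lambda_j\ge2^{-j}$. For every $h\in G$, \eqref{grad} and \eqref{log} give
\[
2^{js(hx)}\lambda_j\lesssim\max\{g(hy_j),g(hy_{j+1})\}.
\]
The logarithm of the left side is $O(j)$. So \eqref{log} and the invariance of $p$ yield
\[
\bigl(2^{js(hx)}\lambda_j\bigr)^{p(x)}\lesssim g(hy_j)^{p(hy_j)}+g(hy_{j+1})^{p(hy_{j+1})}.
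\]
Integrating over $G$, we get $(\lambda_j/\omega_j(x))^{p(x)}\lesssim F_{j+1}+1$. Thus in all cases $\lambda_j\lesssim2^{-js^-}+\omega_{j+1}(x)F_{j+1}^{1/p(x)}$. Summation over $j$ finishes the proof.
\end{proof}

\subsubsection{Sufficiency for measurable exponents}
The next decomposition is the main step. Members of the partitions are called \emph{cells}, and cells of different generations are regarded as distinct even when they are equal as sets.

\begin{prop}\label{dec}
Assume \textup{(R)}, and let $u\in\cB$ and $m\ge2$. There are nested countable partitions $\mathcal D_k$, $k>m$, of $X$ into invariant Borel sets, and numbers $c_P\ge0$, with the following properties. For $P\in\mathcal D_k$ put $P^*=T(P,2^{-k-3})$ and $e_P=\int_{P^*}(2^{ks}c_P)^p\dm$. Then
\begin{enumerate}
\item[(a)] $|u|\le C_m+C\sum_Pc_P\chi_P$ a.e.;
\item[(b)] $\sum_Pe_P\le1$;
\item[(c)] the oscillation of $p$ on $P^*$ is at most $C/k$;
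\item[(d)] if $X$ is geometrically doubling, the $\varrho$-diameter of $P$ is less than $2^{-k-4}$.
\end{enumerate}
The constants do not depend on $u$, and $C$ does not depend on $m$.
\end{prop}

\begin{proof}
For an invariant function $f$ write $[f]_t(x)=\lfloor\inf_{T(x,t)}f\rfloor$. This is upper semicontinuous in $(x,t)$ and nonincreasing in $t$. Moreover,
\begin{equation}\label{sand}
[f]_{t+\eps}(y)\le[f]_t(x)\le[f]_{t-\eps}(y)\qquad\text{if }\varrho(x,y)<\eps<t .
\end{equation}
Let $t_j$, $j\ge1$, be independent random variables, with $t_j$ uniform on $[\frac342^{-j},2^{-j}]$. Put
\[
\varphi=\log_2\max\{1,F\},\qquad \ell_j=[\varphi]_{t_j},\qquad a_j=\omega_j2^{\ell_j/p}.
\]
Then $0\le\ell_j\le\ell_{j+1}\lesssim j$ by (R), and $|u|\lesssim1+\sum_ja_j$ a.e. by Lemma \ref{point}.

\emph{Step 1: discarding scales.} Fix an integer $D\ge2p^+$. Call $j>m$ \emph{active} at $x$ if
\[
\ell_{j-1}(x)<\ell_j(x)\qquad\text{and}\qquad\ell_{j+1}(x)\le\ell_j(x)+D .
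\]
If the first inequality fails, then $a_{j-1}\ge2^{s^-}a_j$. If the second fails, then $a_{j+1}\ge2a_j$. So from an inactive $j>m$ we can move to a neighbour at which $a_j$ is at least $2^{s^-}$ times larger. If $F(x)<\infty$, the sequence $a_j(x)$ is bounded. Repeated moves then stop at an index $j^*$ that is active or equal to $m$, and $a_j\le2^{-s^-|j-j^*|}a_{j^*}$. Consequently
\begin{equation}\label{act}
|u(x)|\le C_m+C\sum_{j\text{ active at }x}a_j(x).
\end{equation}

\emph{Step 2: the partitions.} For $j\ge m$ give $x$ a label $L_j(x)$ with three entries. The first two are $[jp]_{t_j}(x)$ and $[\log_2\omega_j]_{t_j}(x)$. The third is the pair $(\ell_j(x),\ell_{j+1}(x))$ if $\ell_{j+1}(x)\le\ell_j(x)+D$, and the symbol $*$ otherwise. Let $\mathcal D_k$ consist of the level sets of $(L_m,\dots,L_k)$.

The functions $kp$ and $\log_2\omega_k$ have uniformly bounded oscillation on tubes of radius $2^{-k+1}$. By the first two entries of $L_k$, the same is true on $P^*$ for $P\in\mathcal D_k$. This gives (c).

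The labels $L_{k-1}$ and $L_k$ decide whether $k$ is active. If it is not active on $P\in\mathcal D_k$, put $c_P=0$. If it is, then $\ell_k$ has a constant value $\ell_P\lesssim k$ on $P$, and we put $c_P=\sup_Pa_k$. Now (a) follows from \eqref{act}. By \eqref{avg} and the oscillation bounds,
\begin{equation}\label{eP}
e_P\lesssim2^{\ell_P}\mu(P^*).
\end{equation}

\emph{Step 3: the expected overlap is bounded.} Fix $y\in X$ and $k>m$, and put $\eps=2^{-k-3}$. Let $N_k(y)$ be the number of $P\in\mathcal D_k$ with $y\in P^*$. This is the number of values of $(L_m,\dots,L_k)$ on $T(y,\eps)$. Let $n_j=n_j(y)$ be the value of $[\varphi]_t(y)$ at $t=\frac582^{-j}$; it is not random. By \eqref{sand},
\begin{equation}\label{inter}
\ell_j(x)\le n_j\le\ell_{j+1}(x)\qquad\text{for }x\in T(y,\eps),\ j\le k .
\end{equation}
Let $\pi_j$ be the truncation to the interval $[n_j-D-1,n_j+D+1]$. By \eqref{inter}, the numbers $\pi_j\ell_j(x)$ and $\pi_j\ell_{j+1}(x)$ determine the third entry of $L_j(x)$. Indeed, if they differ by at most $D$, they equal the untruncated values, and otherwise the entry is $*$.

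Thus on $T(y,\eps)$ the label $L_j$ is determined by four integers. By \eqref{sand}, each of them takes at most
\[
Z=1+\alpha(t-\eps)-\alpha(t+\eps)
\]
values. Here $t$ is $t_j$ or $t_{j+1}$, and $\alpha(t)$ is one of $[jp]_t(y)$, $[\log_2\omega_j]_t(y)$ and $\pi_j[\varphi]_t(y)$. Each $\alpha$ is a nonrandom monotone function with uniformly bounded oscillation on $(0,2^{-j+1}]$. Hence $1\le Z\lesssim1$ and $\mathbb E(Z-1)\lesssim2^j\eps$, so that $\mathbb EZ^4\le1+C2^{j-k}$.

Let $\widetilde N_k(y)\ge N_k(y)$ be the product of all these variables for $m\le j\le k$. It is jointly measurable in $y$ and the radii. For each of the four integers, the variables belonging to different $j$ are independent. H\"older's inequality therefore gives
\[
\mathbb E\widetilde N_k(y)\le\prod_{j=m}^k(1+C2^{j-k})\lesssim1 .
\]

\emph{Step 4: proof of \textup{(b)}.} Suppose that $k$ is active on $P\in\mathcal D_k$ and $y\in P^*$. Applying \eqref{inter} to a point $x\in P\cap T(y,2^{-k-3})$, we get
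\[
n_{k-2}(y)\le\ell_{k-1}(x)<\ell_P\le n_k(y).
\]
The sequence $n_k(y)$ is nondecreasing. Along the indices with $n_{k-2}<n_k$ it takes each value at most twice, and there $2^{n_k}\le F(y)$. By \eqref{eP},
\[
\sum_Pe_P\lesssim\int\sum_{k>m:\ n_{k-2}(y)<n_k(y)}2^{n_k(y)}\widetilde N_k(y)\dm(y),
\]
and the right side has expectation at most $C\int F\dm\le C$. Fix radii for which it is at most $C$. Dividing all $c_P$ by a constant, we obtain (b).

\emph{Step 5: the doubling case.} If $X$ is geometrically doubling, so is $(X/G,\varrho)$. By \cite[Theorem 2.2]{HK}, this space has nested Borel partitions into cubes, where a cube of generation $n$ lies between two balls of radii comparable to $\eta^n$, for a fixed $\eta\in(0,1)$. Repeating generations, we get nested invariant partitions of $X$ such that the members of the $k$-th have $\varrho$-diameter less than $2^{-k-4}$ and boundedly many of them meet any tube of radius $2^{-k}$. Refine $\mathcal D_k$ by the $k$-th partition, keeping the coefficients. This increases $N_k$ by a bounded factor and gives (d).
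\end{proof}

\begin{prop}\label{suff}
Suppose that $\theta_m\to0$, or that $X$ is geometrically doubling and $\vartheta_m\to0$. Then \textup{(L)} holds.
\end{prop}

\begin{proof}
Lemma \ref{reg} gives (R). Let $\theta$ denote $\theta_m$ in the first case and $\vartheta_m$ in the second. Apply Proposition \ref{dec}, with $m$ so large that the oscillation in (c) is at most $\delta$. Put $f=\sum_Pc_P\chi_P$ and $\beta=\delta/p^+$. By (a), $|u|\lesssim f$ a.e. on $\{|u|>2C_m\}$. So it suffices to prove $\int f^q\dm\lesssim\theta$.

\emph{Step 1: the last cell of a chain.} Let $P_1\supseteq\dots\supseteq P_n$ be cells of generations $k_1<\dots<k_n$. Put $c=\sum_ic_{P_i}$ and $e=\sum_ie_{P_i}\le1$. We claim that
\begin{equation}\label{last}
\int_{P_n}c^q\dm\lesssim\theta e^{1+\beta}.
\end{equation}
We may assume $e>0$. In the first case let $E=P_n$. In the second let $E=T(x,2^{-k_n-4})$ with $x\in P_n$. In both cases $P_n\subseteq E$ and $T(E,2^{-k_i-4})\subseteq P_i^*$. Let $a=\sup_{P_1^*}p$. The numbers $e^{-1/a}c_{P_i}/16$, placed at the positions $k_i+4$, form an admissible sequence for $W_m(E)$. Hence $c\le16e^{1/a}W_m(E)$. Since $q\ge a+\delta\ge(1+\beta)a$ on $P_n$, \eqref{last} follows.

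\emph{Step 2: a whole chain.} For the same cells we claim that
\begin{equation}\label{chain}
\int\Bigl(\sum_ic_{P_i}\chi_{P_i}\Bigr)^q\dm\lesssim\theta e^{1+\beta}.
\end{equation}
Let $\sigma_i=c_{P_1}+\dots+c_{P_i}$. For an integer $l$ with $2^l<\sigma_n$, let $i_l$ be the first index with $\sigma_i>2^l$. Let $\mathcal L$ be the set of $l$ for which some $\sigma_i$ lies in $(2^l,2^{l+1}]$. The left side of \eqref{chain} is at most
\[
\sum_{l\in\mathcal L}\int_{P_{i_l}}2^{(l+1)q}\dm .
\]
The sum of $c_{P_i}$ over $i_{l-1}\le i\le i_l$ exceeds $2^{l-1}$, and we apply \eqref{last} to this part of the chain. For $l\in\mathcal L$ we have $i_l<i_{l+1}$ whenever $i_{l+1}$ is defined. So each index lies in at most two of these parts, and \eqref{chain} follows. By monotone convergence it also holds for infinite chains.

\emph{Step 3: all cells.} Let $\mathcal E(P)$ be the sum of $e_{P'}$ over $P$ and all its descendants. For $n\ge0$ let $\mathcal C_n$ be the family of cells with $2^{-n-1}<\mathcal E(P)\le2^{-n}$, and put $f_n=\sum_{P\in\mathcal C_n}c_P\chi_P$. By (b), $f=\sum_nf_n$. A cell of $\mathcal C_n$ cannot have two disjoint descendants in $\mathcal C_n$. Hence $\mathcal C_n$ is a union of chains with disjoint top cells, and each chain has $e\le2^{-n}$. By \eqref{chain} and (b), $\int f_n^q\dm\lesssim\theta2^{-n\beta}$. Finally $f\lesssim\sup_n2^{n\beta/(2q^+)}f_n$, so
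\[
\int f^q\dm\lesssim\sum_n2^{n\beta/2}\int f_n^q\dm\lesssim\theta .\qedhere
\]
\end{proof}

\subsubsection{Log-H\"older continuous exponents}
Put
\[
\psi(x,\lambda)=\int_G\lambda^{q(hx)-p(x)}\dhh,\qquad \Xi(x,r)=\omega(x,r)^{p(x)}\psi(x,\Lambda(x,r)).
\]
For $t\ge1$ we have $t^\delta\le\psi(x,t\lambda)/\psi(x,\lambda)\le t^{q^+}$.

\begin{prop}\label{cont}
Let $q\in\Pl$. Each of \textup{(B)}, \textup{(B$'$)} and \textup{(L)} is equivalent to the statement
\begin{equation}\label{Xi}
\textup{(R)}\text{ holds and }\lim_{r\to0}\sup_x\Xi(x,r)=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $r\le r_0$, and write $\Lambda$ and $V$ for their values at $(x,r)$. If $t\le r$ and $|\log\lambda|\lesssim\log(2/r)$, then averaging over $G$ and \eqref{log} give
\begin{equation}\label{psi}
\int_{T(x,t)}\lambda^q\dm\approx V(x,t)\lambda^{p(x)}\psi(x,\lambda).
\end{equation}

(B$'$)$\iff$\eqref{Xi}. We have $r^{p^+}\le V\Lambda^{p(x)}\le r^{s^-p^-}$. If $\Lambda\ge1$ and the integral in (B$'$) is at most $1$, then $r^{p^+}\Lambda^\delta\le V\Lambda^{p(x)+\delta}\le1$. So (B$'$) gives $\Lambda\le r^{-p^+/\delta}$ for small $r$, and hence (R). Now assume (R). If $\Lambda\ge1$, the integral in (B$'$) is comparable to $\Xi(x,r)$ by \eqref{psi}. If $\Lambda<1$, both are at most $r^{s^-p^-}$.

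(B)$\implies$\eqref{Xi}. Lemma \ref{reg} gives (R). Let $r\le2^{-m}$. We may assume $\Lambda\ge1$. Take $i$ as in \eqref{stop} and put $\lambda=\Lambda\,(V_0/V_i)^{1/p(x)}$. Then $V_i\lambda^{p(x)}\approx\omega(x,r)^{p(x)}$, and $0\le\log\lambda\lesssim\log(2/r)$ by (R). By \eqref{avg} and \eqref{log}, a fixed multiple of $\lambda$ satisfies the hypothesis of \eqref{one}. Using \eqref{psi} and \eqref{stop}, we get
\[
2^{iq^+}\vartheta_m\gtrsim\omega(x,r)^{p(x)}\psi(x,\lambda)\ge(V_0/V_i)^{\delta/p(x)}\,\Xi(x,r)\ge2^{iq^+}\Xi(x,r).
\]

\eqref{Xi}$\implies$(L). Let $\eps\in(0,1)$ and choose $m$ with $\Xi(\cdot,2^{-j})\le\eps^2$ for $j\ge m$. Let $u\in\cB$, $F(x)<\infty$ and $\lambda=|u(x)|>0$. Put $\Lambda_j=\Lambda(x,2^{-j})$. The $j$-th term in Lemma \ref{point} is at most $C\Lambda_j$, and also at most $\omega_j(x)F(x)^{1/p(x)}$. Let $k\ge m$ be the least integer with $\omega_k(x)^{p(x)}\psi(x,\lambda)\le\eps$. For $m\le j<k$,
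\[
\psi(x,\Lambda_j)/\psi(x,\lambda)\le\eps2^{-(k-1-j)s^-p^-}<1,
\]
so $(\Lambda_j/\lambda)^{q^+}$ obeys the same bound. Summing separately over $j<m$, $m\le j<k$ and $j\ge k$, we obtain
\[
\lambda\le C_m+C\eps^{1/q^+}\lambda+C\bigl(\eps F(x)/\psi(x,\lambda)\bigr)^{1/p(x)}.
\]
If $\eps$ is small and $\lambda>4C_m$, this gives $\lambda^{p(x)}\psi(x,\lambda)\lesssim\eps F(x)$. Integration over the invariant set $\{|u|>4C_m\}$ yields $\int_{\{|u|>4C_m\}}|u|^q\dm\lesssim\eps$.

Finally, (L) implies (B) by Lemma \ref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{vitali}, compactness is equivalent to (L) and (T). By Lemma \ref{nec} and Proposition \ref{suff}, (L) is equivalent to (B), and in the doubling case also to $\vartheta_m\to0$. If (B) holds, then so does (R), and Lemma \ref{infty} shows that (T) is equivalent to (A). This proves the main statement and (i).

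The first part of (ii) is contained in Proposition \ref{cont}. If $s$ and $q$ are invariant, then $\Xi(x,r)$ is comparable to the $q(x)$-th power of the expression in (B$''$). Since (B$''$) implies (R), it is equivalent to \eqref{Xi}.
\end{proof}

For measurable $q$, condition (B) cannot be replaced by (B$'$), even in Euclidean space.

\begin{ex}\label{block}
Let $H=O(2)\times O(2)$ act on $\mathbb R^2\times\mathbb R^2$ with Lebesgue measure, and let $s=1$, $p=2$. For $x=(y,z)$ we have $V(x,r)\approx r^2(r+|y|)(r+|z|)$, so (A) holds. For $k\ge1$ let $E_k$ be the tube of radius $r_k=16^{-k}/k$ around the orbit $|y|=|z|=4^{-k}$. Then $\mu(E_k)\approx4^{-6k}k^{-2}$. Let $q=6$ on $\bigcup_kE_k$ and $q=3$ elsewhere.

If $T(x,r)$ meets $E_k$, then $\Lambda(x,r)\lesssim4^k$. So the integral in (B$'$) is at most a constant times $r+\sum_k\min\{k^{-2},4^{6k}r^2\}$, which tends to $0$. On the other hand, in \eqref{Wconst} for $E_k$, all terms with $r_k\le2^{-j}\le4^{-k}$ are comparable to $4^k$. Hence $W_{2k}(E_k)\gtrsim k^{1/2}4^k$ and $\theta_{2k}\gtrsim k$. Thus (A) and (B$'$) hold, but there is no compact embedding.
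\end{ex}

\subsection{Berestycki-Lions type theorem}
In the subcritical range only the condition at infinity remains, and no exponent has to be invariant.

\begin{tw}\label{bl}
Let $(X,d,\mu)$ be a metric measure space with $\mu$ lower Ahlfors $Q(\cdot)$-regular, and let $H$ be any set of measure-preserving isometries. Let $s,p,Q\in\Pl$ satisfy $s^+\le1$ and $sp\ll Q$. Let $q\in\Pb$ satisfy $p\ll q\ll\gamma=Qp/(Q-sp)$. Then \eqref{emb} is a compact embedding if and only if \textup{(A)} holds.

In particular, \eqref{orbit} for a single $r>0$ implies compactness. If $\sup_x\mu(B(x,1))<\infty$, then compactness is equivalent to $\lim_{x\to\infty}M_G(x,r)=\infty$ for all $r<1/2$.
\end{tw}

\begin{proof}
By Lemma \ref{group} we may assume that orbits are bounded. Choose $\eta>0$ with $q_1:=\gamma-\eta\ge q$. Then $q_1\in\Pl$, and
\[
r^{s(x)}\mu(B(x,r))^{\frac1{q_1(x)}-\frac1{p(x)}}\lesssim r^{Q(x)\left(\frac1{q_1(x)}-\frac1{\gamma(x)}\right)}\to0
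\]
uniformly as $r\to0$. This is (B$''$) for the trivial group, under which all exponents are invariant. Hence (L) holds for $q_1$, and so for $q$, without any symmetry. Since (R) holds, Lemmas \ref{vitali} and \ref{infty} give the equivalence. The last two statements follow from \eqref{count}, because $M_G(x,t)\ge M_H(x,r)$ for $t\le r$.
\end{proof}

\begin{remark}
Without an upper bound on the measure, \eqref{orbit} is not necessary. For the trivial group on $\mathbb R^n$ with the measure $(1+|x|)\,\mathrm dx$, condition (A) holds although $M_H\equiv1$.
\end{remark}

\subsection{Exponents touching the lower endpoint}
We now allow $\inf(q-p)=0$. We assume Nekvinda's condition \cite{Nek}: there are $p_\infty\in[p^-,p^+]$ and $\sigma\in(0,1)$ such that
\begin{equation}\label{nek}
w:=\sigma^{1/|p-p_\infty|}\in L^1(X,\mu),
\end{equation}
where $w=0$ on $\{p=p_\infty\}$. Every constant $p$ satisfies it.

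\begin{tw}\label{end}
Let $X$, $H$, $s$, $p$ be as in Theorem \ref{main}, with bounded orbits. Assume \textup{(R)} and \eqref{nek}, and let $q\in\Pb$ satisfy $q\ge p$. Then \eqref{emb} is a compact embedding if and only if \textup{(B)} holds and, for every $r\le1$,
\begin{equation}
\lim_{R\to\infty}\ \sup_{E\subseteq X\setminus B_R}\frac1{V(E,r)}\int_EV(E,r)^{p(y)-q(y)}\dm(y)=0,\tag{C}
\end{equation}
where $E$ ranges over nonempty Borel sets with $V(E,r)<\infty$. If $X$ is geometrically doubling, it suffices to take tubes in \textup{(B)}. If $\mu$ is lower Ahlfors $Q(\cdot)$-regular for some $Q\in\Pb$ and $\sup_x\mu(B(x,1))<\infty$, then \textup{(C)} is equivalent to
\begin{equation}
\lim_{x\to\infty}\frac1{V(x,1/4)}\int_{T(x,1/4)}V(x,1/4)^{p(y)-q(y)}\dm(y)=0.\tag{C$'$}
\end{equation}
\end{tw}

\begin{proof}
By Lemma \ref{vitali}, the main statement follows once we show that (L)$\iff$(B) and (T)$\iff$(C).

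\emph{Large values.} Lemma \ref{nec} gives (L)$\implies$(B). For the exponent $q_0=p+\eta$, (R) gives $\Xi(x,r)\lesssim r^{s^-p^--\eta N/p^-}$. So (B) holds for $q_0$ when $\eta>0$ is small, by Proposition \ref{cont}. If (B) holds for $q$, it therefore holds for $\max\{q,q_0\}\gg p$, and the same is true of its version for tubes. Proposition \ref{suff} gives (L) for this exponent, and hence for $q$.

\emph{Small values.} Let $\tilde q=q-p+p_\infty$ and $0\le t\le1$. If $t^{p^-}>w$, then $t^{-|p-p_\infty|}\le\sigma^{-1/p^-}$. Otherwise $t^p,t^{p_\infty}\le w$. This proves the first two of the inequalities
\begin{equation}\label{swap}
t^{p}\lesssim t^{p_\infty}+w,\quad t^{p_\infty}\lesssim t^p+w,\quad t^q\lesssim t^{\tilde q}+w,\quad t^{\tilde q}\lesssim t^q+w,
\end{equation}
and multiplication by $t^{q-p}\le1$ gives the others. From now on constants may depend on $r$. By (R), the integrand in (C) is bounded, and $\mu(E)\le V(E,r)$. So (C) is unchanged if the integrand is raised to a fixed positive power. With the power $1/p_\infty$ it becomes
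\[
\zeta(R,r):=\sup_{E\subseteq X\setminus B_R}\int_EV(E,r)^{-\tilde q/p_\infty}\dm\to0\qquad\text{as }R\to\infty .
\]

Assume (T), and put $\lambda=(br^N/V(E,r))^{1/p_\infty}\le1$. By \eqref{swap}, a fixed multiple of $\lambda\phi_{E,r}$ lies in $\cB$. Thus $\int_E\lambda^q\dm\to0$ uniformly for $E\subseteq X\setminus B_R$. By \eqref{swap} again, $\zeta(R,r)\to0$.

Assume (C). Let $u\in\cB$, $v=\min\{|u|,1\}$, $\tilde g=F^{1/p}\ge|u|$ and $K\ge1$. For $n\ge0$ put
\[
E_n=\{x\notin B_R:\ 2^{-n-1}<v(x)\le2^{-n},\ \tilde g(x)\le Kv(x)\},
\]
and discard the empty sets. If $r=r(K)$ is small, then $\tilde g\ge2^{-n-2}$ on $T(E_n,r)$. Indeed, otherwise \eqref{crude2} would give $2^{-n-2}\le Cr^{s^-}(K+1)2^{-n}$ with $C$ independent of $r$. So the numbers $b_n=2^{-np_\infty}V(E_n,r)$ satisfy
\[
\sum_nb_n\lesssim\int\min\{\tilde g,1\}^{p_\infty}\dm\lesssim1 .
\]
Since $\tilde q\ge p_\infty$, we get $\int_{E_n}v^{\tilde q}\dm\lesssim b_n\zeta(R,r)$. On $\{\tilde g>Kv\}$ we have $v^q\le K^{-p^-}F$. Therefore
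\[
\int_{X\setminus B_R}v^q\dm\le K^{-p^-}+C\int_{X\setminus B_R}w\dm+C\zeta(R,r).
\]
Letting $R\to\infty$ and then $K\to\infty$ proves (T).

\emph{Reduction to \textup{(C$'$)}.} Under the last hypotheses, \eqref{count} gives $V(x,r)\approx V(x,1/2)$ for each fixed $r\le1/4$. So (C) with $E=T(x,1/4)$ and $r=1/4$ implies (C$'$). For the converse we may assume $r\le1/8$, since the quantity in (C) is nonincreasing in $r$. Let $\{x_i\}$ be a maximal $2r$-separated subset of $E$ with respect to $\varrho$. The tubes $T(x_i,1/4)$ cover $E$, and the tubes $T(x_i,r)$ are disjoint subsets of $T(E,r)$. As $R\to\infty$, we obtain
\[
\int_EV(E,r)^{p-q}\dm\lesssim\sum_i\int_{T(x_i,1/4)}V(x_i,1/4)^{p-q}\dm\le o(1)\sum_iV(x_i,r)\le o(1)V(E,r).\qedhere
\]
\end{proof}

For radial functions the criterion takes a simple form. Hashizume and Sano \cite{HS} studied this embedding under pointwise logarithmic rates for $p^*-q$ and $q-p$.

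\begin{ex}
Let $1<p<n$ be constant, and let $q\ge p$ be bounded and measurable. The radial functions in $W^{1,p}(\mathbb R^n)$ embed compactly into $L^{q(\cdot)}(\mathbb R^n)$ if and only if
\[
\lim_{t\to0}\int_{|y|<t}t^{-\frac{n-p}pq(y)}\,\mathrm dy=0\qquad\text{and}\qquad\lim_{t\to\infty}\int_{t<|y|<t+1}t^{-\frac{n-1}pq(y)}\,\mathrm dy=0 .
\]
\end{ex}

\begin{proof}
We have $W^{1,p}(\mathbb R^n)=M^{1,p}(\mathbb R^n)$ by \cite{Haj}. The second condition is equivalent to (C$'$), as one sees by raising the integrand there to the power $1/p$. Let $E$ be a tube and $t=\sup_{y\in E}|y|$. Then $V(E,r)\gtrsim r\max\{r,t\}^{n-1}$, so \eqref{Wconst} gives
\[
W_m(E)\lesssim\min\{t,2^{-m}\}^{1-1/p}\,t^{-(n-1)/p}.
\]
The reverse inequality holds for $E=B(0,t)$ with $t\le2^{-m}$. Hence (B) implies the first condition. Conversely, that condition makes $\int_EW_m(E)^q\,\mathrm dy$ small for all $m$ when $t\le t_0$ and $t_0$ is small. For $t>t_0$ and large $m$ we have $W_m(E)\le1$, so the integral is at most $|E|\,W_m(E)^p\lesssim2^{-mp}$.
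\end{proof}

\subsection{Triebel-Lizorkin and Besov spaces}

\begin{cor}
Let $s^+<1$, and let $\nu:X\to(0,\infty]$ be Borel with $\nu^->0$. Then Theorems \ref{main}, \ref{bl} and \ref{end} hold with $M^{s(\cdot),H}_{p(\cdot),\nu(\cdot)}$ in place of $M_H^{s(\cdot),p(\cdot)}$. Theorem \ref{bl} also holds with $N^{s(\cdot),H}_{p(\cdot),\nu(\cdot)}$.
\end{cor}

\begin{proof}
Sufficiency follows from \eqref{between}, with $t=s-\eps$ and small $\eps>0$ in the Besov case. In proving necessity we applied (L) and (T) only to multiples of $\phi_{E,r}$ and to the sums \eqref{test}. It is enough to check that these families are bounded in the new spaces. Theorem \ref{bl} uses only the functions $\phi_{x_n,r}$ of Lemma \ref{infty}, to which the Lipschitz estimate of Section 2.2 applies.

For the other two theorems let $\eta=\min\{s^-,1-s^+\}$ and $a=\min\{1,\nu^-\}$. The functions
\[
g_k=2r^{-s}\min\{2^kr,(2^kr)^{-1}\}^\eta\chi_{T(E,r)},\qquad k\in\mathbb Z,
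\]
form a vector gradient of $\phi_{E,r}$, whose $\ell^a$ quasi-norm is at most $Cr^{-s}\chi_{T(E,r)}$. So the sum in \eqref{test} has a vector gradient with $\ell^{\nu(\cdot)}$ quasi-norm at most
\[
C\Bigl(\sum_{j\in J}\bigl(2^{js}c_j\chi_{T(E,2^{-j})}\bigr)^a\Bigr)^{1/a}.
\]
The terms grow geometrically along $J$, so this is comparable to the gradient $g$ in \eqref{test}. The required bounds follow.
\end{proof}

\end{document}
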